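\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\unif}{\rightrightarrows}
\DeclareMathOperator{\diam}{diam}

\title{A short construction of Brownian motion\\ on graph-like spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Georgakopoulos and Kolesko that Brownian motions on finite graphs approximating a graph-like continuum of finite length converge to a diffusion determined by the continuum alone. The limit is identified by a strictly convex minimisation problem.
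\end{abstract}

\section{Introduction}

This paper gives an elementary construction of Brownian motion on graph-like spaces of finite length. The process was first obtained by Georgakopoulos and Kolesko \cite{GK}, and we prove their main theorem in its full generality.

Examples of such spaces are the Hawaiian earring with circles of summable lengths, and a binary tree of finite total length together with its boundary. For a more instructive example, taken from \cite{gl}, choose a Cantor set of positive measure in $[0,1]$ and double each of its gaps. Here the edges carry only part of the length of the space. The rest lies in the Cantor set, and the process has to spend time there too.

\medskip
By a \emph{continuum} we mean a non-empty, compact, connected metric space. Following Thomassen and Vella \cite{TV}, a continuum $X$ is \emph{graph-like} if one can make it totally disconnected by deleting a family of disjoint open subsets, each homeomorphic to an open interval. We write $\Hm$ for 1-dimensional Hausdorff measure. A \emph{graph approximation} of $X$ is, roughly, a sequence of finite graphs in $X$ that eventually have the same connections as $X$ after any finitely many edges are deleted; the definition is in Section~\ref{secEx}.

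\begin{theorem}[\cite{GK}]\label{main}
Let $X$ be a graph-like continuum with $0<\Hm(X)<\infty$, and let $o\in X$. There is a strong Markov process $B$ on $X$, started at $o$ and with continuous sample paths, for which $\Hm/\Hm(X)$ is a stationary distribution and which has the following property. Whenever $(G_n)$ is a graph approximation of $X$ and $o_n\in G_n$ converge to $o$, standard Brownian motion on $G_n$ from $o_n$ converges weakly to $B$. This property determines the law of $B$.
\end{theorem}

The difficulty lies in showing that there is only one possible limit. Our argument is as follows. The resolvent of Brownian motion on $G_n$, applied to a function $f$, is up to a constant factor the minimiser $u_n$ of
$$\int_{G_n} |u'|^2+2\lambda(u-f)^2 .$$
Every subcontinuum $K$ of $X$ can be crossed inside $G_n$ by an arc having almost no length outside $K$. Therefore any subsequential limit $(u,g)$ of $(u_n,|u_n'|)$ satisfies $|u(x)-u(y)|\le\int_K g$ for $x,y\in K$. Conversely, any pair $(u,g)$ with this property can be restricted to $G_n$ and compared with $u_n$. So the limit minimises $\int_X g^2+2\lambda(u-f)^2$ among all such pairs, and by strict convexity there is only one minimiser.

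\medskip
We also obtain the cover time bound of \cite{GK}, with the constant $20$ replaced by $2$. For infinite networks this constant was announced in \cite[Section 5.2]{GW}.

\begin{theorem}\label{ct}
From any starting point, the expected time that $B$ needs to visit all of $X$ is at most $2\Hm(X)^2$.
\end{theorem}

The proof of Theorem~\ref{main} in \cite{GK} rests on two results of Georgakopoulos \cite{gl}: a decomposition of $X$ into pseudo-edges, and the convergence of effective resistances in $G_n$. It combines them with occupation time estimates, a heat kernel bound and three couplings. A second route is offered by the later theorem of Croydon \cite{Cro}, that convergence of measured resistance metric spaces implies convergence of the associated processes; see also \cite{ALW,CHK}, and \cite{Oishi} for rates. This route replaces the couplings by Kigami's theory of resistance forms \cite{Kig}, but it still needs the convergence of resistances as an input. We use none of these results. Apart from the standard description of Brownian motion on a finite graph, our proof of Theorem~\ref{main} needs only textbook facts.

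Several of the ideas we use are known. Proving tightness and then identifying the limit through resolvents is the plan of \cite{ALW,Cro}. The functions $g$ above are a variant of the upper gradients of Heinonen and Koskela \cite{HK}, which Cheeger \cite{Che} used to define energies on metric spaces. Passing to the limit in a minimisation problem by means of a lower and an upper bound is the method of $\Gamma$- and Mosco convergence \cite{Mos}, applied to networks by Kasue \cite{Kas}. Dirichlet energies on continua of finite length in $\R^d$ are studied in \cite{BRV}. Our contribution is the observation that Lemma~\ref{approx}(ii) makes upper gradients pass to the limit along any graph approximation, so that no structure theory of $X$ is required.

\bigskip
Section~\ref{secPrel} fixes the terminology. Accumulation points of the Brownian motions on $G_n$ are produced in Section~\ref{secEx}, and Section~\ref{secUn} shows that they all coincide. The strong Markov property and stationarity, which complete Theorem~\ref{main}, are deduced in Sections~\ref{secSMP} and~\ref{secFur}. Theorem~\ref{ct} is proved in Section~\ref{secCov}.

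\section{Preliminaries}\label{secPrel}

\subsection{Graph-like spaces}

An \emph{edge} of a continuum $X$ is an open subset that is homeomorphic to $(0,1)$ and whose closure is an arc. An \emph{edge-set} is a set of pairwise disjoint edges, and we identify it with its union. The continuum is \emph{graph-like} if $X\sm E$ is totally disconnected for some edge-set $E$.\footnote{Dropping the condition on closures gives the same class of spaces, since an open copy of $\R$ can be cut into edges at a discrete set of points.}

From now on $(X,d)$ is a graph-like continuum with $0<L:=\Hm(X)<\infty$, and integrals over subsets of $X$ are taken with respect to $\Hm$. The measure of an arc equals its length. Every ball has positive measure, because $d(x,\cdot)$ is 1-Lipschitz and maps $X$ onto an interval. We allow a single point to count as an arc, and we write $K^r$ for the set of points at distance at most $r$ from $K$.

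We use three classical facts; see \cite[Chapters IV and V]{Nad} and \cite[Section 4.4]{AT}.
\begin{enumerate}[(F1)]
\item The non-empty compact subsets of a compact metric space form a compact space in the Hausdorff metric, and a limit of continua is a continuum.
\item Every component of a closed proper subset $A$ of a continuum meets the frontier $\partial A$.
\item A continuum of finite $\Hm$-measure is arcwise connected.
\end{enumerate}

A \emph{block} is a component of $X\sm F$ for some finite, possibly empty, edge-set $F$. If $F\neq\emptyset$, then by (F2) each component of $X\sm F$ contains an endpoint of an edge of $F$. So there are finitely many components, and each is open in $X\sm F$. Part (i) of the next lemma is known \cite[Section 2]{gl}.

\begin{lemma}\label{blocks}
Let $\eps>0$.
\begin{enumerate}[(i)]
\item There is a finite edge-set $F$ such that all edges of $F$ and all components of $X\sm F$ have diameter less than $\eps$.
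\item Every continuum $K\subseteq X$ has a neighbourhood $C\subseteq K^{2\eps}$ that is a block.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $X$ is separable, $E$ is countable. Let $F_j$ consist of its first $j$ edges. If every $X\sm F_j$ had a component of diameter at least $\eps$, then by (F1) these components would accumulate at a continuum of diameter at least $\eps$ in $X\sm E$, which is impossible. So some $X\sm F_j$ has no such component. Subdivide the edges of $F_j$ into short edges; the new components are single points.

(ii) Take $F$ as in (i). Let $F'$ consist of the edges of $F$ whose closures avoid $K$, and let $C$ be the component of $X\sm F'$ containing $K$. Both $X\sm F'$ and its relatively open subset $C$ are neighbourhoods of $K$. Let $S$ be the union of the edges in $F\sm F'$ and of those components of $X\sm F$ that meet $K$ or contain an endpoint of such an edge. Then $K\subseteq S\subseteq K^{2\eps}$ and $S$ is closed. The rest of $X\sm F'$ is a union of components of $X\sm F$, so it is closed too. Hence $C\subseteq S$.
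\end{proof}

\subsection{Sample paths and weak convergence}

Let $\Omega$ be the space of continuous paths $\omega:[0,\infty)\to X$, with the topology of uniform convergence on bounded intervals. We identify a process with its law on $\Omega$. Weak convergence on $\Omega$ implies weak convergence of the restrictions to each $[0,T]$, which is the notion used in \cite{GK}. By the theorems of Arzel\`a--Ascoli and Prokhorov \cite[Chapter 16]{Kal}, a family $\Gamma$ of laws is relatively compact if, for all $T,\eps>0$,
\begin{equation}\label{crit}
\lim_{h\to0}\ \sup_{\mu\in\Gamma}\ \mu\Big(\sup_{s,t\le T,\ |s-t|\le h} d(\omega(s),\omega(t))>\eps\Big)=0 .
\end{equation}

\subsection{Metric graphs and their Brownian motion}

A \emph{finite graph in $X$} is a subspace $G$ homeomorphic to a finite 1-complex. We parametrise its edges by arc length, so that its length measure is the restriction of $\Hm$. Suppose that $G$ is connected and is not a point. Let $W(G)$ be the space of continuous functions $u:G\to\R$ that are absolutely continuous on each edge and have $|u'|\in L^2(G)$. Norms $\|\cdot\|_p$ of functions on $G$ are taken over $G$.

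For $v\in W(G)$ and $x,y\in G$, integrating $(v^2)'$ along an arc from $y$ to $x$ gives $v(x)^2\le v(y)^2+2\|v\|_2\|v'\|_2$. Averaging over $y$, we get
\begin{equation}\label{sob}
\|v\|_\infty^2\le \|v\|_2^2/\Hm(G)+2\|v\|_2\|v'\|_2 .
\end{equation}

\emph{Standard Brownian motion} on $G$ moves like linear Brownian motion inside the edges, and favours none of the edges at a vertex \cite{BC}. It is the Feller process with continuous paths whose generator is $\frac12u''$, with the condition that the outgoing derivatives at each vertex sum to zero \cite[Section 2]{KPS}. Equivalently, its semigroup is $P^G_t=e^{-tA}$, where $A\ge0$ is the self-adjoint operator on $L^2(G)$ associated with the quadratic form $\frac12\|u'\|_2^2$ on $W(G)$; see \cite[Section 1.4]{BK}.

We need two consequences of this description. First, for $a\geq0$ and $t>0$ we have $2ae^{-2ta}\le 1/t$ and $(1-e^{-ta})^2\le\min(ta,1)$. So the spectral theorem gives, for $f\in L^2(G)$,
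\begin{equation}\label{smooth}
\|(P^G_tf)'\|_2^2\le\|f\|_2^2/t,
\end{equation}
and for $f\in W(G)$,
\begin{equation}\label{spec}
\|P^G_tf-f\|_2^2\le \tfrac t2\|f'\|_2^2,\qquad \|(P^G_tf-f)'\|_2\le\|f'\|_2 .
\end{equation}
Second, for continuous $f$ and $\lambda>0$, the normalised resolvent
$$U^G_\lambda f:=\int_0^\infty\lambda e^{-\lambda t}P_t^Gf\,dt$$
is the minimiser over $W(G)$ of
\begin{equation}\label{JG}
J_G(u):=\int_G|u'|^2+2\lambda(u-f)^2 .
\end{equation}
Indeed, the Euler--Lagrange equation of $J_G$ is $(\lambda+A)u=\lambda f$.

\section{Existence}\label{secEx}

A \emph{graph approximation} of $X$ is a sequence $(G_n)$ of finite graphs in $X$ such that
\begin{equation}\label{ga}
\text{for every block $C$, the set $G_n\cap C$ is non-empty and connected for almost all $n$.}
\end{equation}
This is the definition of \cite{GK}, where it is phrased as follows: if $C$ is a component of $X\sm F$, then exactly one component of $G_n\sm F$ meets $C$ for almost all $n$. The graphs need not be nested. Since $X$ is a block, almost all of them are connected. Every subsequence of a graph approximation is again one.

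The next lemma is due to Georgakopoulos \cite[Section 3]{gl}. For completeness we include a variant of his construction.

\begin{lemma}\label{gaex}
$X$ has a graph approximation.
\end{lemma}
\begin{proof}
If $X$ is a circle, take $G_n=X$. Otherwise, consider the union of all edges of $X$. It is an open 1-manifold with countably many components, each a copy of $\R$. Each component has finite length, so its closure is an arc or a circle. Let $\Phi_n$ be the union of the first $n$ components. Then $\partial\Phi_n$ is finite, so $X\sm\Phi_n$ has finitely many components $D$ by (F2). Using (F3), choose in each $D$ a finite tree $T_D$ containing $D\cap\partial\Phi_n$. Put $G_n:=\Phi_n\cup\bigcup_DT_D$.

Let $C$ be a component of $X\sm F$ for a finite edge-set $F$, and let $n$ be so large that $F\subseteq\Phi_n$. Either $C=X$, or $C$ contains an endpoint of an edge of $F$; in both cases $C$ meets $G_n$. Join two given points of $G_n\cap C$ by an arc in $C$. The points of $\partial\Phi_n$ cut this arc into finitely many subarcs. Each subarc lies either in $\overline{\Phi_n}\subseteq G_n$ or in some $D$. In the latter case $D\subseteq C$ and the ends of the subarc lie in $T_D$, so we can reroute it through $T_D$. Thus $G_n\cap C$ is connected.
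\end{proof}

We now show that the Brownian motions on the $G_n$ have accumulation points. This holds for arbitrary graphs in $X$.

\begin{lemma}\label{tight}
The laws of standard Brownian motion on all connected finite graphs $G$ in $X$, from all starting points, form a relatively compact family.
\end{lemma}
\begin{proof}
Let $Z$ be Brownian motion on $G$ from $x$. Put $f:=d(x,\cdot)$ and $v:=P^G_tf-f$. Then $|f'|\le1$, so \eqref{spec} gives $\|v\|_2^2\le t\Hm(G)/2$ and $\|v'\|_2^2\le\Hm(G)$. By \eqref{sob},
\begin{equation}\label{displ}
\Ex\, d(x,Z(t))=v(x)\le\eta(t):=\big(t/2+L\sqrt{2t}\big)^{1/2}.
\end{equation}
The function $\eta$ is increasing, tends to $0$ with $t$, and does not depend on $G$ or $x$.

The rest is a standard stopping time argument, as in \cite{Ald}. Fix $T,\eps>0$. Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which $Z$ is at distance $\eps$ from $Z(\sigma_k)$. By the triangle inequality, the strong Markov property and \eqref{displ},
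$$\eps\,\Pr(\sigma_1\le h)\le\Ex\, d(x,Z(h))+\Ex\big[d(Z(\sigma_1),Z(h));\,\sigma_1\le h\big]\le2\eta(h).$$
Choose $h_0>0$ with $2\eta(h_0)\le\eps/2$. Then $\Ex e^{-\sigma_1}\le q:=(1+e^{-h_0})/2<1$ for every starting point, and hence $\Pr(\sigma_k\le T)\le e^Tq^k$. Summing over $k$ gives
$$\Pr(\sigma_k\le T\text{ and }\sigma_{k+1}-\sigma_k\le h\text{ for some }k)\le\frac{e^T}{1-q}\cdot\frac{2\eta(h)}{\eps}.$$
Outside this event, a subinterval of $[0,T]$ of length at most $h$ contains at most one $\sigma_k$, so its image under $Z$ has diameter at most $3\eps$. This proves \eqref{crit}.
\end{proof}

\section{Uniqueness}\label{secUn}

This section proves the convergence statement of Theorem~\ref{main}.

\begin{theorem}\label{uniq}
For every $o\in X$ there is a unique law $\Pr_o$ on $\Omega$ with the following property. For every graph approximation $(G_n)$ and all $o_n\in G_n$ converging to $o$, Brownian motion on $G_n$ from $o_n$ converges weakly to $\Pr_o$.
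\end{theorem}

Fix a graph approximation $(G_n)$. We abbreviate $P^{G_n}_t$, $U^{G_n}_\lambda$ and $J_{G_n}$ to $P^n_t$, $U^n_\lambda$ and $J_n$. For functions $u_n$ on $G_n$ and $u$ on $X$, we write $u_n\unif u$ if $\sup_{G_n}|u_n-u|\to0$.

\subsection{Three facts about graph approximations}

Parts (i) and (iii) of the next lemma are in \cite[Sections 3 and 4]{gl}, and (iii) is also a case of Go\l\k{a}b's semicontinuity theorem \cite[Section 4.4]{AT}. Part (ii) extends to all subcontinua an argument used for single points in \cite[Section 3]{gl}.

\begin{lemma}\label{approx}\leavevmode
\begin{enumerate}[(i)]
\item $G_n\to X$ in the Hausdorff metric.
\item Let $K\subseteq X$ be a continuum, and let $x_n,y_n\in G_n$ converge to points of $K$. Then for large $n$ there are arcs $\gamma_n\subseteq G_n$ from $x_n$ to $y_n$ such that $\Hm(\gamma_n\sm K)\to0$.
\item $\Hm(X\sm G_n)\to0$.
\end{enumerate}
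\end{lemma}
\begin{proof}
(i) By Lemma~\ref{blocks}(ii), each point lies in arbitrarily small blocks, and each of these meets almost all $G_n$. So $d(x,G_n)\to0$ for every $x$, and the convergence is uniform by compactness.

(ii) Among the finitely many arcs from $x_n$ to $y_n$ in $G_n$, let $\gamma_n$ minimise $\Hm(\gamma_n\sm K)$. Let $C\subseteq K^{2\eps}$ be a block that is a neighbourhood of $K$. For large $n$ the set $G_n\cap C$ contains $x_n$ and $y_n$. It is a closed connected subset of a finite graph by \eqref{ga}, so it contains an arc joining them. Therefore $\limsup\Hm(\gamma_n\sm K)\le\Hm(K^{2\eps}\sm K)$. The right side tends to $0$ with $\eps$, since $K$ is closed and $\Hm$ is finite.

(iii) Let $K$ be a continuum, and apply (i) and (ii) to two points of $K$ at distance $\diam K$. Since $d(x_n,y_n)\le\Hm(\gamma_n)\le\Hm(G_n\cap K)+\Hm(\gamma_n\sm K)$, we get $\diam K\le\liminf\Hm(G_n\cap K)$. Now take $F$ as in Lemma~\ref{blocks}(i). The closures of its edges and the components of $X\sm F$ form a finite cover of $X$ by continua $K_i$ of diameter less than $\eps$. Any two of them meet in a finite set, so
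$$\sum_i\diam K_i\le\liminf_n\sum_i\Hm(G_n\cap K_i)=\liminf_n\Hm(G_n).$$
As $\eps$ is arbitrary, the definition of $\Hm$ gives $\Hm(X)\le\liminf\Hm(G_n)$.
\end{proof}

Discarding finitely many terms, we assume from now on that every $G_n$ is connected and is not a point.

\subsection{Limits of functions of bounded energy}

Call $(u,g)$ an \emph{admissible pair} if $u\in C(X)$, $0\le g\in L^2(X)$, and
\begin{equation}\label{ug}
|u(x)-u(y)|\le\int_Kg\qquad\text{for every continuum $K\subseteq X$ and all $x,y\in K$.}
\end{equation}
The admissible pairs form a convex set. Taking $K$ to be an interval in an edge of $G_n$, we see that such a $u$ is absolutely continuous on that edge. By Lebesgue's differentiation theorem,
\begin{equation}\label{restr}
u|_{G_n}\in W(G_n)\quad\text{and}\quad |u'|\le g\ \text{ almost everywhere on }G_n .
\end{equation}
The next lemma goes in the opposite direction, from $G_n$ to $X$.

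\begin{lemma}\label{compact}
Let $u_n\in W(G_n)$, and suppose that $\|u_n\|_\infty\le M$ and $\|u_n'\|_2\le M$ for all $n$. Let $g_n$ equal $|u_n'|$ on $G_n$ and $0$ elsewhere. Then there is an admissible pair $(u,g)$ such that, along a subsequence, $u_n\unif u$ and $g_n\to g$ weakly in $L^2(X)$.
\end{lemma}
\begin{proof}
Pass to a subsequence along which $g_n$ converges weakly to some $g\ge0$, and the compact sets $\{(x,u_n(x)):x\in G_n\}$ converge in the Hausdorff metric to a compact set $Y\subseteq X\times[-M,M]$. By Lemma~\ref{approx}(i), $Y$ projects onto $X$.

Let $(x,a),(y,b)\in Y$, and let $K$ be a continuum containing $x$ and $y$. Choose $x_n,y_n\in G_n$ with $(x_n,u_n(x_n))\to(x,a)$ and $(y_n,u_n(y_n))\to(y,b)$. With $\gamma_n$ as in Lemma~\ref{approx}(ii), the Cauchy--Schwarz inequality gives
$$|u_n(x_n)-u_n(y_n)|\le\int_{\gamma_n}g_n\le\int_Kg_n+M\,\Hm(\gamma_n\sm K)^{1/2}.$$
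In the limit, $|a-b|\le\int_Kg$.

The case $K=\{x\}=\{y\}$ shows that $Y$ is the graph of a function $u$, and the general case is \eqref{ug}. The function $u$ is continuous because its graph is compact. Finally, Hausdorff convergence to $Y$ and the uniform continuity of $u$ give $u_n\unif u$.
\end{proof}

\subsection{Convergence of the resolvents}

\begin{lemma}\label{resolvent}
For all $f\in C(X)$ and $\lambda>0$ there is $U_\lambda f\in C(X)$, independent of the graph approximation, such that $U^n_\lambda f\unif U_\lambda f$.
\end{lemma}
\begin{proof}
For admissible pairs define
$$J(u,g):=\int_Xg^2+2\lambda(u-f)^2 .$$
This is a strictly convex function on $L^2(X)\times L^2(X)$, restricted to a convex set. So it has at most one minimiser. Its first coordinate is then determined at every point, since it is continuous and balls have positive measure.

Let $u_n:=U^n_\lambda f$, the minimiser of $J_n$ in \eqref{JG}. Then $\|u_n\|_\infty\le\sup|f|$ and $\|u_n'\|_2^2\le J_n(0)\le2\lambda\int_Xf^2$. Hence every subsequence has a further subsequence with a limit $(u,g)$ as in Lemma~\ref{compact}. Along it, for every admissible pair $(v,h)$,
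$$J(u,g)\ \le\ \liminf J_n(u_n)\ \le\ \liminf J_n(v|_{G_n})\ \le\ J(v,h).$$
The first inequality holds because the $L^2$ norm is weakly lower semicontinuous, $u_n\unif u$, and $\Hm(X\sm G_n)\to0$. The second is the minimality of $u_n$, and the third follows from \eqref{restr}.

So $(u,g)$ is the minimiser of $J$, which depends only on $X$, $f$ and $\lambda$. Put $U_\lambda f:=u$. All subsequential limits being equal, the whole sequence converges.
\end{proof}

\subsection{Convergence of the processes}

\begin{lemma}\label{semigroup}
For all $f\in C(X)$ and $t\ge0$ there is $P_tf\in C(X)$, independent of the graph approximation, such that $P^n_tf\unif P_tf$.
\end{lemma}
\begin{proof}
Let $x_n\in G_n$ converge to $x$, and let $\mu$ be an accumulation point of the laws of Brownian motion on $G_n$ from $x_n$. The map $\omega\mapsto\int_0^\infty\lambda e^{-\lambda t}f(\omega(t))\,dt$ is bounded and continuous on $\Omega$. So Lemma~\ref{resolvent} gives
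$$\int_0^\infty\lambda e^{-\lambda t}\,\Ex_\mu f(\omega(t))\,dt=\lim U^n_\lambda f(x_n)=U_\lambda f(x)\qquad\text{for all }\lambda>0.$$
A bounded continuous function of $t$ is determined by its Laplace transform. Thus $\Ex_\mu f(\omega(t))$ depends only on $f$, $t$ and $x$; call it $P_tf(x)$. By Lemma~\ref{tight}, $P^n_tf(x_n)\to P_tf(x)$.

For $t=0$ this says $P_0f=f$, and we are done. For $t>0$, the functions $P^n_tf$ satisfy the hypotheses of Lemma~\ref{compact} by \eqref{smooth}. So every subsequence has a further subsequence converging, in the sense of $\unif$, to a continuous function. By the previous paragraph this function is $P_tf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniq}]
Each $P^n_t$ is a contraction in the supremum norm. So Lemma~\ref{semigroup} shows that $P^n_tu_n\unif P_tu$ whenever $u_n\in C(G_n)$, $u\in C(X)$ and $u_n\unif u$. Let $B_n$ be Brownian motion on $G_n$ from $o_n$, let $0\le t_1\le\dots\le t_k$, and let $f_1,\dots,f_k\in C(X)$. By the Markov property,
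$$\Ex\prod_{i}f_i(B_n(t_i))=P^n_{t_1}\big(f_1P^n_{t_2-t_1}(f_2\cdots P^n_{t_k-t_{k-1}}f_k)\big)(o_n).$$
We pass to the limit one operator at a time, starting from the innermost. This shows that every accumulation point $\mu$ of the laws of the $B_n$ satisfies
\begin{equation}\label{fdd}
\Ex_\mu\prod_if_i(\omega(t_i))=P_{t_1}\big(f_1P_{t_2-t_1}(f_2\cdots P_{t_k-t_{k-1}}f_k)\big)(o).
\end{equation}
These values determine $\mu$, and they do not depend on $(G_n)$ or $(o_n)$. Put $\Pr_o:=\mu$. By Lemma~\ref{tight}, the whole sequence converges to $\Pr_o$.

Sequences $(G_n)$ and $(o_n)$ as in the theorem exist by Lemmas~\ref{gaex} and~\ref{approx}(i). Hence $\Pr_o$ exists, and it is unique because weak limits are.
\end{proof}

\section{Strong Markov Property}\label{secSMP}

Let $B$ be the coordinate process on $\Omega$ under the laws $\Pr_x$, $x\in X$. Its paths are continuous by definition. As in \cite{GK}, where the method is attributed to \cite{BB}, the strong Markov property comes from the convergence of the semigroups.

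\begin{theorem}\label{smp}
Under $\Pr_x$ the process $B$ starts at $x$. It is a Feller process with semigroup $(P_t)$, and hence a strong Markov process.
\end{theorem}
\begin{proof}
The case $k=1$ of \eqref{fdd} gives $P_tf(x)=\Ex_xf(B(t))$, and with $t=0$ it gives $B(0)=x$ almost surely. The case $k=2$, $f_1=1$ gives $P_{s+t}=P_sP_t$. The general case says that $B$ is a Markov process with this semigroup. By Lemma~\ref{semigroup}, $P_t$ maps $C(X)$ into itself, and by the continuity of the paths $P_tf(x)\to f(x)$ as $t\to0$. These are the defining properties of a Feller semigroup, and Feller processes are strong Markov \cite[Chapter III, \S\S2--3]{RY}.
\end{proof}

\section{Cover Time}\label{secCov}

Georgakopoulos and Winkler \cite{GW} proved that Brownian motion on a connected finite metric graph of total length $\ell$, from any starting point, traverses all edges in expected time at most $2\ell^2$. This bound passes to the limit by semicontinuity.

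\begin{proof}[Proof of Theorem~\ref{ct}]
For $r\ge0$ and $\omega\in\Omega$, let $\tau_r(\omega)\in[0,\infty]$ be the first time $t$ such that every point of $X$ is within distance $r$ of $\omega([0,t])$. Thus $\tau_0$ is the cover time, and $\tau_r$ increases to $\tau_0$ as $r$ decreases to $0$. The sets $\{\tau_r\le t\}$ are closed, so $\tau_r$ is lower semicontinuous.

Let $B_n$ be as in the proof of Theorem~\ref{uniq}, and let $r>0$. By Lemma~\ref{approx}(i), for large $n$ the time $\tau_r(B_n)$ is at most the time that $B_n$ needs to cover $G_n$. The portmanteau theorem now gives $\Ex_o\tau_r\le\liminf\Ex\,\tau_r(B_n)\le2L^2$. Let $r\to0$ and use monotone convergence.
\end{proof}

\section{Further properties}\label{secFur}

Together with Theorems~\ref{uniq} and~\ref{smp}, the following completes the proof of Theorem~\ref{main}.

\begin{proposition}
The measure $\Hm/L$ is stationary for $B$, and it is the only stationary distribution.
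\end{proposition}
\begin{proof}
Let $f\in C(X)$. Since $P^n_t$ is self-adjoint and $P^n_t1=1$, we have $\int_{G_n}P^n_tf=\int_{G_n}f$. By Lemmas~\ref{semigroup} and~\ref{approx}(iii), it follows that $\int_XP_tf=\int_Xf$. This is stationarity.

By \eqref{smooth}, any two values of $P^n_tf$ differ by at most $\sqrt L\,\|(P^n_tf)'\|_2\le L\sup|f|/\sqrt t$. The same bound therefore holds for $P_tf$. Letting $t\to\infty$ shows that all stationary distributions give $f$ the same integral.
\end{proof}

\section{Outlook}

That $X$ is graph-like was used only to find a graph approximation and to prove Lemma~\ref{approx}. The construction therefore works on any continuum of finite length, along any sequence of connected finite graphs that satisfies the three conclusions of that lemma.

The second conclusion cannot be omitted. Let $X$ be a circle, and obtain $G_n$ by deleting a shrinking open arc around a point $p$. Then (i) and (iii) hold. However, the limit process is reflected at $p$ back to the side it came from, so it is not a strong Markov process on $X$.

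Being based on compactness, our argument gives no rate of convergence. It would be interesting to derive one from a quantitative form of Lemma~\ref{approx}(ii).

\begin{thebibliography}{99}

\bibitem{Ald} D.~Aldous. Stopping times and tightness. \emph{Ann.\ Probab.} 6 (1978), 335--340.

\bibitem{AT} L.~Ambrosio and P.~Tilli. \emph{Topics on Analysis in Metric Spaces}. Oxford University Press, 2004.

\bibitem{ALW} S.~Athreya, W.~L\"ohr and A.~Winter. Invariance principle for variable speed random walks on trees. \emph{Ann.\ Probab.} 45 (2017), 625--667.

\bibitem{BB} M.~T.~Barlow and R.~F.~Bass. The construction of Brownian motion on the Sierpinski carpet. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 25 (1989), 225--257.

\bibitem{BC} J.~R.~Baxter and R.~V.~Chacon. The equivalence of diffusions on networks to Brownian motion. \emph{Contemp.\ Math.} 26 (1984), 33--47.

\bibitem{BK} G.~Berkolaiko and P.~Kuchment. \emph{Introduction to Quantum Graphs}. American Mathematical Society, 2013.

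\bibitem{BRV} G.~Buttazzo, B.~Ruffini and B.~Velichkov. Shape optimization problems for metric graphs. \emph{ESAIM Control Optim.\ Calc.\ Var.} 20 (2014), 1--22.

\bibitem{Che} J.~Cheeger. Differentiability of Lipschitz functions on metric measure spaces. \emph{Geom.\ Funct.\ Anal.} 9 (1999), 428--517.

\bibitem{Cro} D.~A.~Croydon. Scaling limits of stochastic processes associated with resistance forms. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 54 (2018), 1939--1968.

\bibitem{CHK} D.~A.~Croydon, B.~M.~Hambly and T.~Kumagai. Time-changes of stochastic processes associated with resistance forms. \emph{Electron.\ J.\ Probab.} 22 (2017), paper 82.

\bibitem{gl} A.~Georgakopoulos. On graph-like continua of finite length. \emph{Topology Appl.} 173 (2014), 188--208. arXiv:1401.5946.

\bibitem{GK} A.~Georgakopoulos and K.~Kolesko. Brownian Motion on graph-like spaces. arXiv:1405.6580, 2014.

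\bibitem{GW} A.~Georgakopoulos and P.~Winkler. New bounds for edge-cover by random walk. \emph{Combin.\ Probab.\ Comput.} 23 (2014), 571--584. arXiv:1109.6619.

\bibitem{HK} J.~Heinonen and P.~Koskela. Quasiconformal maps in metric spaces with controlled geometry. \emph{Acta Math.} 181 (1998), 1--61.

\bibitem{Kal} O.~Kallenberg. \emph{Foundations of Modern Probability}, second edition. Springer, 2002.

\bibitem{Kas} A.~Kasue. Convergence of metric graphs and energy forms. \emph{Rev.\ Mat.\ Iberoam.} 26 (2010), 367--448.

\bibitem{Kig} J.~Kigami. Resistance forms, quasisymmetric maps and heat kernel estimates. \emph{Mem.\ Amer.\ Math.\ Soc.} 216 (2012), no.~1015.

\bibitem{KPS} V.~Kostrykin, J.~Potthoff and R.~Schrader. Brownian motions on metric graphs. \emph{J.\ Math.\ Phys.} 53 (2012), 095206. arXiv:1102.4937.

\bibitem{Mos} U.~Mosco. Composite media and asymptotic Dirichlet forms. \emph{J.\ Funct.\ Anal.} 123 (1994), 368--421.

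\bibitem{Nad} S.~B.~Nadler, Jr. \emph{Continuum Theory: An Introduction}. Marcel Dekker, 1992.

\bibitem{Oishi} K.~Oishi. Convergence rate estimates for semigroups and heat kernels associated with resistance forms. arXiv:2605.23308, 2026.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem{TV} C.~Thomassen and A.~Vella. Graph-like continua, augmenting arcs, and Menger's theorem. \emph{Combinatorica} 28 (2008), 595--623.

\end{thebibliography}

\end{document}
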